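\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{chunk}[thm]{}
\numberwithin{equation}{thm}

\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\q{\mathfrak{q}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fl{\mathfrak{l}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\sEnd{\underline{\operatorname{End}}}
\def\Ext{\operatorname{Ext}}
\def\tExt{\widehat{\operatorname{Ext}}{}}
\def\Tor{\operatorname{Tor}}
\def\soc{\operatorname{Soc}}
\def\Ker{\operatorname{Ker}}

\begin{document}
\title[The Huneke--Wiegand conjecture and monomial complete intersections]{The Huneke--Wiegand conjecture for deformations of monomial complete intersections}
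\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Huneke and Wiegand on torsion in $M\otimes_RM^*$ for every one-parameter deformation $R$ of a ring $k[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c})$. There is no restriction on the codimension, the characteristic or the rank of $M$. More generally, the conjecture ascends and descends along finite flat extensions that have this form modulo a parameter. The main tool is a sharp lower bound for the dimension of the centralizer of commuting nilpotent matrices. Over an arbitrary one-dimensional complete intersection, we prove the conjecture for modules whose stable endomorphism ring is killed by the maximal ideal. This last statement is false over Gorenstein rings.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper, apart from endomorphism rings, are commutative and Noetherian, and all modules are finitely generated. We study the following condition on a one-dimensional Cohen--Macaulay local ring $R$, where $M^*=\Hom_R(M,R)$.
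\begin{quote}
(HW) If $M$ is a torsion-free $R$-module of constant rank and $M\otimes_RM^*$ is torsion-free, then $M$ is free.
\end{quote}
The condition goes back to the following consequence of \cite[Theorem 3.1]{hw}.

\begin{thm}[Huneke--Wiegand]\label{hyp}
Every one-dimensional hypersurface satisfies {\rm(HW)}.
\end{thm}

Huneke and Wiegand conjectured that the same holds for Gorenstein domains, and the conjecture was later studied without the Gorenstein hypothesis. Huneke, Iyengar and Wiegand \cite{hiw} proved (HW) for rings of minimal multiplicity. Dey and Kobayashi \cite[Theorem 7.4]{dk} used Burch submodules to extend this to rings for which a direct sum of copies of the maximal ideal maps onto the canonical dual of the maximal ideal.

In 2026 the conjecture was disproved for Gorenstein domains by Pham \cite{ph} and by Christensen, Gerko and Iyengar \cite{cgi}. What remains is the case of complete intersections, which is recorded as an open question in \cite[Section 5]{cgi}. It is settled there for ideals in equicharacteristic domains of codimension two. In higher codimension, it is known for modules with bounded Betti numbers \cite{ce} and for certain monomial ideals of numerical semigroup rings \cite{gl}; see also \cite{hiw}.

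Our first result establishes (HW), for modules of all ranks, over a class of complete intersections of arbitrary codimension. By a \emph{monomial complete intersection} we mean a ring isomorphic to $k[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c})$, where $k$ is a field and the $a_i$ are positive integers.

\begin{thm}[Theorem \ref{main}]\label{A}
Let $R$ be a Cohen--Macaulay local ring with a parameter ideal $\q$ such that $R/\q$ is a monomial complete intersection. Let $M$ be a maximal Cohen--Macaulay $R$-module of constant rank. If $M\otimes_RM^*$ is maximal Cohen--Macaulay, then $M$ is free. In particular, if $\dim R=1$, then $R$ satisfies {\rm(HW)}.
\end{thm}

Thus (HW) holds for
\[
V[\![x_1,\dots,x_c]\!]/(x_1^{a_1}-\pi g_1,\dots,x_c^{a_c}-\pi g_c),
\]
where $(V,\pi)$ is a discrete valuation ring and the $g_i$ are arbitrary power series in all the variables. It also holds for the local rings at closed points of every finite flat group scheme over $V$ (Corollary \ref{group}).

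There is a relative version, in which $V$ is replaced by a ring that need not be Gorenstein.

\begin{thm}[Theorem \ref{ascent}]\label{B}
Let $D$ be a one-dimensional Cohen--Macaulay local ring, and $z$ a parameter such that $D/zD$ contains a field. Let $R$ be a $D$-algebra that is finite and free as a $D$-module, with
\[
R/zR\cong (D/zD)[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c})
\]
as $D$-algebras. Then $R$ satisfies {\rm(HW)} if and only if $D$ does.
\end{thm}

Consequently Theorem \ref{hyp} and the results of \cite{hiw,dk} quoted above pass to all such extensions (Corollary \ref{new}).

We follow \cite[Section 5]{cgi} in reducing modulo a parameter and counting endomorphisms. The count there rests on a theorem of Neubauer and Saltman \cite{ns} about two commuting matrices. We use instead the following inequality, valid for any number of matrices.

\begin{thm}[Corollary \ref{cent}]\label{C}
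Let $x_1,\dots,x_c$ be commuting $N\times N$ matrices over a field $k$ with $x_i^{a_i}=0$. Then their common centralizer has dimension at least $N^2/(a_1\cdots a_c)$. Equality holds if and only if $k^N$ is a free module over $k[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c})$.
\end{thm}

When $k$ has characteristic $p$ and every $a_i$ is a power of $p$, this follows from the classical count of fixed vectors in a representation of a $p$-group. In general we adjoin roots of the $x_i$, so that the exponents come close to a large power of $p$, and pass to a limit. Frobenius powers are used in a related way by Han and Monsky \cite{hm}. The delicate point is to keep the inequality strict in the limit when the module is not free.

We do not settle the conjecture for all complete intersections. Indeed, the analogue of Theorem \ref{C} fails for some Artinian complete intersections (Example \ref{fail}). A different method gives the following result over all of them. Here $\sEnd_R(M)$ is the ring of endomorphisms of $M$ modulo those that factor through a free module.

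\begin{thm}[Theorem \ref{stable}]\label{D}
Let $(R,\m)$ be a one-dimensional complete intersection, and $M$ a nonfree torsion-free $R$-module of constant rank. If $\m\,\sEnd_R(M)=0$, then $M\otimes_RM^*$ has nonzero torsion.
\end{thm}

The counterexample of \cite{cgi} satisfies $\m\,\sEnd_R(M)=0$. So Theorem \ref{D} exhibits a class of modules on which the conjecture is false for Gorenstein rings and true for complete intersections.

Section 2 fixes notation and records standard facts. Section 3 proves the length inequality, in the relative form needed for Theorem \ref{B}. Section 4 applies it to the conjecture. Theorem \ref{D} is proved in Section 5, and Section 6 gives examples that show the scope and the limits of the results.

\section{Preliminaries}

\begin{dfn}
Let $(R,\m)$ be a local ring and $M$ an $R$-module.
\begin{enumerate}[\rm(1)]
\item We write $\ell(M)$ for the length of $M$, and $\soc_R M=(0:_M\m)$.
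\item The module $M$ has \emph{constant rank} $r$ if it becomes free of rank $r$ over the total quotient ring of $R$.
\item The ring $R$ is a \emph{complete intersection} if its completion is the quotient of a regular local ring by a regular sequence.
\item If $R$ is a finite-dimensional algebra over a field $k$, we put $M^\vee=\Hom_k(M,k)$. Adjunction gives $(M\otimes_RN)^\vee\cong\Hom_R(M,N^\vee)$ for every $R$-module $N$.
\end{enumerate}
\end{dfn}

\begin{chunk}\label{mult}
Let $R$ be a Cohen--Macaulay local ring, $\q$ a parameter ideal, and $L$ a module of constant rank $r$. The multiplicity of $L$ with respect to $\q$ is $r\,\ell(R/\q)$; see \cite[Chapter 4]{bh}. Hence $\ell(L/\q L)=r\,\ell(R/\q)$ if $L$ is maximal Cohen--Macaulay.

Suppose that $\dim R=1$ and $\q=(z)$. Then $R_z$ is the total quotient ring, a module is torsion-free exactly when $z$ is a non-zerodivisor on it, and
\begin{equation}\label{euler}
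\ell(L/zL)-\ell(0:_Lz)=r\,\ell(R/zR).
\end{equation}
\end{chunk}

\begin{rem}
If $R$ satisfies (HW), the conclusion extends to all modules $M$ of positive constant rank. Indeed, suppose that $M\otimes_RM^*$ is torsion-free, and let $M'$ be $M$ modulo its torsion. Then $M'^*=M^*$, and the surjection $M\otimes_RM^*\to M'\otimes_RM^*$ is bijective because its kernel is torsion. So $M'$ is free. Then $M^*$ is free and nonzero, which makes $M$ a direct summand of $M\otimes_RM^*$. Thus $M=M'$.
\end{rem}

\begin{lem}\label{descent}
Let $R\to S$ be a flat local homomorphism of one-dimensional Cohen--Macaulay local rings. If $S$ satisfies {\rm(HW)}, then so does $R$.
\end{lem}

\begin{proof}
A parameter of $R$ is a parameter of $S$. Hence $-\otimes_RS$ preserves torsion-freeness and constant rank. It also commutes with duals and tensor products, and it detects freeness.
\end{proof}

The next lemma is well known; compare \cite[Proposition 4.3]{hiw}.

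\begin{lem}\label{rigid}
Let $R$ be a one-dimensional Gorenstein local ring, and $M$ a torsion-free module of constant rank. Then $M\otimes_RM^*$ is torsion-free if and only if $\Ext^1_R(M,M)=0$.
\end{lem}

\begin{proof}
Since $M\simeq\mathbf{R}\!\Hom_R(M^*,R)$, there is a spectral sequence
\[
\Ext^i_R(\Tor_j^R(M,M^*),R)\Longrightarrow\Ext_R^{i+j}(M,M).
\]
The module $\Tor_1^R(M,M^*)$ has finite length, so its dual is zero. Therefore $\Ext^1_R(M,M)\cong\Ext^1_R(M\otimes_RM^*,R)$. By local duality, the latter module vanishes exactly when $M\otimes_RM^*$ is torsion-free.
\end{proof}

\begin{chunk}\label{tate}
Let $R$ be a Gorenstein local ring and $M$ a maximal Cohen--Macaulay module. We use the following facts from \cite{bu}. The module $M$ has a complete resolution $T$, a doubly infinite exact complex of finite free modules. The Tate cohomology $\tExt^i_R(M,N)=H^i\Hom_R(T,N)$ has long exact sequences in $N$, vanishes for $N=R$, and equals $\Ext^i_R(M,N)$ for $i>0$. Passing to complete resolutions identifies stable homomorphisms with homotopy classes of chain maps. In particular,
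\[
H^i\Hom_R(T,T)\cong\tExt^i_R(M,M)\quad\text{and}\quad H^0\Hom_R(T,T)\cong\sEnd_R(M).
\]
\end{chunk}

\section{A length inequality for modules of homomorphisms}

Over an Artinian Gorenstein local ring $G$, every module $H$ embeds in a direct sum of $\ell(\soc_GH)$ copies of $G$. We first refine the resulting bound on $\ell(H)$.

\begin{lem}\label{soc}
Let $G$ be an Artinian Gorenstein local ring, $\rho\colon H\to H_0$ a homomorphism of $G$-modules, and $\fb$ an ideal with $\fb H_0=0$. Then
\[
\ell(H)\le\ell(G)\,\ell(\soc_GH)-\ell(\fb)\,\ell(\rho(\soc_GH)).
\]
\end{lem}

\begin{proof}
Put $s=\ell(\soc_GH)$ and $r=\ell(\rho(\soc_GH))$. Choose embeddings
\[
\rho(\soc_GH)\to G^{\oplus r}\quad\text{and}\quad\Ker\rho\cap\soc_GH\to G^{\oplus(s-r)}.
\]
Since $G$ is self-injective, they extend to maps $\alpha\colon H_0\to G^{\oplus r}$ and $\beta\colon H\to G^{\oplus(s-r)}$. The image of $\alpha$ lies in $(0:_G\fb)^{\oplus r}$. The map
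\[
(\alpha\rho,\beta)\colon H\longrightarrow(0:_G\fb)^{\oplus r}\oplus G^{\oplus(s-r)}
\]
is injective on the socle, hence injective. Now use $\ell(0:_G\fb)=\ell(G)-\ell(\fb)$.
\end{proof}

\begin{setup}\label{set}
Let $k$ be a field, and $(\Lambda,\fl)$ a finite-dimensional local $k$-algebra with residue field $k$. For positive integers $a_1,\dots,a_c$ put
\[
A=\Lambda[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c}),\qquad n=a_1\cdots a_c,\qquad w=x_1^{a_1-1}\cdots x_c^{a_c-1}.
\]
Lengths over $A$ and over $\Lambda$ are dimensions over $k$.
\end{setup}

\begin{thm}\label{ineq}
In Setup \ref{set}, let $X$ and $Y$ be $A$-modules.
\begin{enumerate}[\rm(1)]
\item One has $\ell(\Hom_\Lambda(X,Y))\le n\,\ell(\Hom_A(X,Y))$.
\item Assume that $w\,(0:_Y\fl)=0$ and that some $A$-linear map $\iota\colon X\to Y$ is nonzero on $\soc_AX$. Then the inequality in {\rm(1)} is strict.
\end{enumerate}
\end{thm}

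\begin{proof}
Put $h=\ell(\Hom_\Lambda(X,Y))$ and $s=\ell(\Hom_A(X,Y))$. In the situation of (2), fix $y\in\soc_AX$ with $\iota(y)\ne0$. We first prove both parts when $k$ has characteristic $p>0$.

(1): Let $q$ be a power of $p$ that exceeds every $a_i$. Put $m_i=\lfloor q/a_i\rfloor$ and $m=m_1\cdots m_c$. Then
\begin{equation}\label{limit}
q^c/m\longrightarrow n\quad\text{as }q\to\infty.
\end{equation}
Let $P=k[x_1,\dots,x_c]$ and $P'=k[u_1,\dots,u_c]$. The map $x_i\mapsto u_i^{m_i}$ makes $P'$ a free $P$-module of rank $m$. Consider the $\Lambda[u_1,\dots,u_c]$-modules
\[
X'=X\otimes_PP'\quad\text{and}\quad Y'=Y\otimes_PP'.
\]
Both are killed by each $u_i^q$, since $q\ge a_im_i$. As $\Lambda$-modules they are $X^{\oplus m}$ and $Y^{\oplus m}$, so $H=\Hom_\Lambda(X',Y')$ has length $m^2h$.

Define operators on $H$ by
\[
L_i(\psi)=u_i\circ\psi,\qquad R_i(\psi)=\psi\circ u_i,\qquad\Delta_i=L_i-R_i.
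\]
They all commute, and $\Delta_i^q=L_i^q-R_i^q=0$. Thus $H$ is a module over the Artinian Gorenstein ring
\[
G=k[\Delta_1,\dots,\Delta_c]/(\Delta_1^q,\dots,\Delta_c^q),
\]
which has length $q^c$. The socle of $H$ consists of the maps commuting with all the $u_i$. By flat base change,
\[
\soc_GH=\Hom_{\Lambda[u_1,\dots,u_c]}(X',Y')\cong\Hom_A(X,Y)\otimes_PP',
\]
and this has length $ms$. Lemma \ref{soc} with $H_0=0$ gives $m^2h\le q^cms$. Dividing by $m^2$ and using \eqref{limit}, we get $h\le ns$.

(2): We keep this notation. The submodule $ky\otimes_PP'$ of $X'$ is killed by $\fl$ and is isomorphic to $P'/(u_1^{m_1},\dots,u_c^{m_c})$. The map $\iota'=\iota\otimes_PP'$ is injective on it. Put $t_i=\lceil m_i/2\rceil$, and let $Z$ be the submodule generated by $y\otimes\prod_iu_i^{m_i-t_i}$. Then
\[
Z\cong P'/(u_1^{t_1},\dots,u_c^{t_c}).
\]
The formulas above also make $H_0=\Hom_\Lambda(Z,Y')$ a $G$-module, and restriction is a $G$-linear map $\rho\colon H\to H_0$. The image of $\soc_GH$ contains the maps $g\iota'|_Z$ for $g\in P'$. As $\iota'|_Z$ is injective, such a map is zero only if $gZ=0$. Hence
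\begin{equation}\label{e1}
\ell(\rho(\soc_GH))\ge t_1\cdots t_c.
\end{equation}

Since $\fl Z=0$, every element of $H_0$ takes values in $(0:_{Y'}\fl)=(0:_Y\fl)\otimes_PP'$. By assumption this module is killed by $w=\prod_iu_i^{m_i(a_i-1)}$. Therefore the following relations hold on $H_0$:
\[
\prod_{i=1}^cL_i^{m_i(a_i-1)}=0,\qquad R_1^{t_1}=\dots=R_c^{t_c}=0.
\]
Put $b_i=m_i(a_i-1)+t_i-1$, and let $\fb$ be the ideal of $G$ generated by $\prod_i\Delta_i^{b_i}$. This generator acts as a linear combination of the operators $\prod_iL_i^{b_i-j_i}R_i^{j_i}$ with $0\le j_i\le b_i$. If some $j_i\ge t_i$, such an operator vanishes on $H_0$ by the relations on the $R_i$. Otherwise $b_i-j_i\ge m_i(a_i-1)$ for all $i$, and it vanishes by the relation on the $L_i$. So $\fb H_0=0$. Moreover, $q\ge a_im_i$ gives
\begin{equation}\label{e2}
\ell(\fb)=\prod_{i=1}^c(q-b_i)\ge\prod_{i=1}^c(m_i-t_i+1).
\end{equation}
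Both $t_i$ and $m_i-t_i+1$ are at least $m_i/2$. Lemma \ref{soc}, together with \eqref{e1} and \eqref{e2}, now yields
\[
m^2h\le q^cms-4^{-c}m^2.
\]
Dividing by $m^2$ and using \eqref{limit}, we get $h\le ns-4^{-c}<ns$.

It remains to treat characteristic zero. Choose generators $\lambda_1,\dots,\lambda_r$ of $\fl$, an integer $e$ with $\fl^e=0$, and bases of $X$ and $Y$. The actions of the $\lambda_j$ and $x_i$ are then given by matrices, as are $\iota$ and $y$ in case (2). These matrices satisfy finitely many polynomial identities, which say that the actions commute, that $(\lambda_1,\dots,\lambda_r)^e$ and the $x_i^{a_i}$ act as zero, and, in case (2), that $\iota$ is linear and $y$ is in the socle.

Everything else is determined by the ranks of finitely many matrices built from these. The numbers $h$ and $s$ are dimensions of solution spaces of linear systems. The condition $\iota(y)\neq0$ says that a column has rank one. The condition $w(0:_Y\fl)=0$ says that
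\[
(\lambda_1,\dots,\lambda_r)\colon Y\to Y^{\oplus r}\quad\text{and}\quad(\lambda_1,\dots,\lambda_r,w)\colon Y\to Y^{\oplus(r+1)}
\]
have the same rank.

Let $B\subseteq k$ be the subring generated by all the matrix entries and by the inverses of all nonzero minors of the matrices whose ranks are involved. It is a finitely generated $\mathbb Z$-algebra, so its quotient by a maximal ideal is a finite field $\kappa$. Reduction to $\kappa$ preserves the identities and the ranks. We obtain an instance of the theorem over $\kappa[\lambda_1,\dots,\lambda_r]/(\lambda_1,\dots,\lambda_r)^e$, with the same $h$, $s$ and $n$ and the same hypotheses. The positive characteristic case completes the proof.
\end{proof}

\begin{cor}\label{tensor}
In Setup \ref{set}, all $A$-modules $X$ and $N$ satisfy
\[
\ell(X\otimes_\Lambda N)\le n\,\ell(X\otimes_AN).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{ineq}(1) with $Y=N^\vee$.
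\end{proof}

\begin{cor}\label{cent}
Let $A$ be a monomial complete intersection and $X$ an $A$-module. Then
\[
\ell(X)^2\le\ell(A)\,\ell(\End_A(X)),
\]
and equality holds if and only if $X$ is free.
\end{cor}

\begin{proof}
We are in Setup \ref{set} with $\Lambda=k$. Write $X=A^{\oplus r}\oplus X_0$, where $X_0$ has no nonzero free summand. Since $A$ is self-injective, $\ell(\Hom_A(X_0,A))=\ell(X_0)$. It follows that
\[
n\,\ell(\End_A(X))-\ell(X)^2=n\,\ell(\End_A(X_0))-\ell(X_0)^2.
\]
The element $w$ generates the socle of $A$. An element of $X_0$ not killed by $w$ would generate a copy of $A$, which would split off. So $wX_0=0$. If $X_0\ne0$, then Theorem \ref{ineq}(2), applied to the identity of $X_0$, shows that the right-hand side is positive.
\end{proof}

\section{Applications to the conjecture of Huneke and Wiegand}

\begin{thm}\label{main}
Let $R$ be a Cohen--Macaulay local ring with a parameter ideal $\q$ such that $A=R/\q$ is a monomial complete intersection. Let $M$ be a maximal Cohen--Macaulay $R$-module of constant rank. If $M\otimes_RM^*$ is maximal Cohen--Macaulay, then $M$ is free.
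\end{thm}

\begin{proof}
Let $r$ be the rank of $M$, and put $X=M/\q M$. The ring $R$ is Gorenstein because $A$ is, so $\Ext^{i}_R(M,R)=0$ for all $i>0$. Hence
\[
M^*/\q M^*\cong\Hom_A(X,A)\cong X^\vee.
\]
Apply \ref{mult} to $M$ and to $M\otimes_RM^*$, which has constant rank $r^2$. We get $\ell(X)=r\,\ell(A)$ and
\[
\ell(\End_A(X))=\ell(X\otimes_AX^\vee)=r^2\ell(A).
\]
So equality holds in Corollary \ref{cent}, and $X$ is free over $A$. Since $\q$ is generated by a sequence that is regular on $R$ and on $M$, the module $M$ is free.
\end{proof}

\begin{cor}\label{group}
Let $V$ be a discrete valuation ring, $\mathcal G$ a finite flat group scheme over $V$, and $\mathcal X$ a $\mathcal G$-torsor over $V$, for instance $\mathcal G$ itself. Then the local ring of $\mathcal X$ at any closed point satisfies {\rm(HW)}.
\end{cor}

\begin{proof}
By Lemma \ref{descent}, we may extend $V$ and assume that its residue field $k$ is algebraically closed. Then the closed fiber of $\mathcal X$ is isomorphic to $\mathcal G_k$. By translation, each of its local rings is isomorphic to the coordinate ring of the identity component of $\mathcal G_k$. That ring is $k$ in characteristic zero, and has the form $k[x_1,\dots,x_c]/(x_1^{p^{e_1}},\dots,x_c^{p^{e_c}})$ in characteristic $p$; see \cite[11.4 and 14.4]{wa}. Now apply Theorem \ref{main} to the ideal generated by a uniformizer of $V$.
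\end{proof}

We turn to the relative situation.

\begin{dfn}\label{mono}
Let $(D,\n)$ be a one-dimensional Cohen--Macaulay local ring. A $D$-algebra $R$ is a \emph{monomial extension} of $D$ if it is finite and free as a $D$-module, and there is a parameter $z$ of $D$ such that $D/zD$ contains a field and
\[
R/zR\cong(D/zD)[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c})
\]
as $D$-algebras, for some positive integers $a_1,\dots,a_c$.
\end{dfn}

\begin{chunk}\label{rel}
Let $R$ be a monomial extension of $D$. It is a one-dimensional Cohen--Macaulay local ring. After choosing a coefficient field $k$ of $\Lambda=D/zD$, we are in Setup \ref{set} with $A=R/zR$. The rank of $R$ over $D$ is $n$, so an $R$-module of constant rank $r$ has constant rank $nr$ over $D$.

The $A$-module $\Hom_\Lambda(A,\Lambda)$ is generated by the map that takes the coefficient of $w$. By Nakayama's lemma, $\Hom_D(R,D)$ is a cyclic $R$-module. It is $D$-free of rank $n$, so it is isomorphic to $R$. Hence for every $R$-module $M$ and every $i\ge0$ there is an $R$-linear isomorphism
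\begin{equation}\label{dual}
\Ext^i_R(M,R)\cong\Ext^i_D(M,D).
\end{equation}
\end{chunk}

The next proposition says that torsion in a tensor product over $D$ forces torsion in the tensor product over $R$.

\begin{prop}\label{push}
Let $R$ be a monomial extension of $D$, with notation as in \ref{rel}. If $M$ and $N$ are $R$-modules of constant rank, then
\begin{multline*}
n\,\ell(0:_{M\otimes_RN}z)-\ell(0:_{M\otimes_DN}z)\\
=n\,\ell(M/zM\otimes_AN/zN)-\ell(M/zM\otimes_\Lambda N/zN)\ge0.
\end{multline*}
In particular, if $M\otimes_RN$ is torsion-free, then so is $M\otimes_DN$, and the displayed difference is zero.
\end{prop}

\begin{proof}
Let $r$ and $r'$ be the ranks of $M$ and $N$ over $R$. Over $D$, the modules $M\otimes_RN$ and $M\otimes_DN$ have constant ranks $nrr'$ and $n^2rr'$. So the equality follows from \eqref{euler}. The inequality is Corollary \ref{tensor}.
\end{proof}

\begin{thm}\label{ascent}
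Let $R$ be a monomial extension of $D$. Then $R$ satisfies {\rm(HW)} if and only if $D$ does.
\end{thm}

\begin{proof}
One implication is Lemma \ref{descent}. Assume that $D$ satisfies (HW). Let $M$ be a torsion-free $R$-module of constant rank $r$ such that $M\otimes_RM^*$ is torsion-free. We prove that $M$ is free by induction on $r$. If $r=0$, then $M=0$, so let $r>0$.

By Proposition \ref{push}, the module $M\otimes_DM^*$ is torsion-free. By \eqref{dual}, we have $M^*\cong\Hom_D(M,D)$. Therefore $M$ is free over $D$.

Put $X=M/zM$, $Y=(M^*/zM^*)^\vee$ and $E=\Lambda^\vee$. Since $M$ is $D$-free, there are $A$-linear isomorphisms
\[
Y\cong\Hom_\Lambda(X,\Lambda)^\vee\cong X\otimes_\Lambda E,\qquad(0:_Y\fl)\cong X\otimes_\Lambda\soc_\Lambda E\cong M/\n M.
\]
Choose a nonzero $y\in\soc_AX$. As $X$ is $\Lambda$-free and $E$ is faithful, there is $e\in E$ with $y\otimes e\ne0$. Thus $-\otimes e$ is an $A$-linear map $X\to Y$ that is nonzero on $\soc_AX$. On the other hand, the last assertion of Proposition \ref{push} says that
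\[
\ell(\Hom_\Lambda(X,Y))=n\,\ell(\Hom_A(X,Y)).
\]
Theorem \ref{ineq}(2) therefore forces $w(M/\n M)\ne0$.

Since $w$ generates the socle of $R/\n R$, some $R$-linear map $R\to M$ is injective modulo $\n$. Both modules are $D$-free, so this map is injective and its cokernel $C$ is $D$-free. Then $\Ext^1_R(C,R)=0$ by \eqref{dual}, whence $M\cong R\oplus C$. The module $C$ is torsion-free of constant rank $r-1$, and $C\otimes_RC^*$ is a direct summand of $M\otimes_RM^*$. By induction $C$ is free, and so is $M$.
\end{proof}

\begin{cor}\label{new}
Let $(D,\n)$ be a one-dimensional Cohen--Macaulay local ring that satisfies one of the following conditions.
\begin{enumerate}[\rm(1)]
\item $D$ is a hypersurface.
\item $D$ has minimal multiplicity.
\item $D$ has a canonical module $\omega$, and $\Hom_D(\n,\omega)$ is a quotient of a direct sum of copies of $\n$.
\end{enumerate}
Then every ring obtained from $D$ by finitely many monomial extensions satisfies {\rm(HW)}.
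\end{cor}

\begin{proof}
The ring $D$ satisfies (HW) by Theorem \ref{hyp}, \cite[Corollary 3.5]{hiw} and \cite[Theorem 7.4(3)]{dk}, respectively. Apply Theorem \ref{ascent} repeatedly.
\end{proof}

\section{Stable endomorphisms over arbitrary complete intersections}

In this section we differentiate a complete resolution. This is the usual way of constructing Atiyah classes, except that our derivation need not preserve the defining ideal of the ring. The resulting error is expressed through the cohomology operators of Eisenbud \cite{ei}.

\begin{prop}\label{diff}
Let $Q$ be a regular local ring, $f_1,\dots,f_c$ a regular sequence, and $R=Q/(f_1,\dots,f_c)$. Let $M$ be a maximal Cohen--Macaulay $R$-module with $\Ext^1_R(M,M)=0$, and let $\fa$ be the annihilator in $Q$ of $\sEnd_R(M)$. Let $\delta\colon Q\to Q$ be a derivation with $\delta(f_i)\in\fa$ for all $i$.
\begin{enumerate}[\rm(1)]
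\item For each $g\in\fa$, there are $\beta_i\in\tExt^{-2}_R(M,M)$ and $\chi_i\in\tExt^2_R(M,M)$ such that
\[
\delta(g)\cdot\mathrm{id}_M=\sum_{i=1}^c\beta_i\chi_i\quad\text{in }\sEnd_R(M).
\]
\item If $\delta(f_i)\in\fa^2$ for all $i$, then $\delta(\fa)\subseteq\fa$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): Lift a complete resolution $T$ of $M$ to a graded free $Q$-module with chosen bases, and lift its differential to a map $d$. We use cohomological degrees, so $d$ has degree $1$. For homogeneous endomorphisms put $[a,b]=ab-(-1)^{|a||b|}ba$. We write $a'$ for the result of applying $\delta$ to the matrix entries of $a$, and $\equiv$ for congruence modulo $(f_1,\dots,f_c)$. Thus $[d,-]$ induces the differential of $\Hom_R(T,T)$. Because the $f_i$ form a regular sequence, an equation $\sum_if_ia_i=0$ implies $a_i\equiv0$ for all $i$.

Multiplication by any element of $\fa$ is null-homotopic on $T$. So we may write
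\[
d^2=\sum_if_it_i,\qquad g=[d,h]+\sum_if_iv_i,\qquad f_i'\equiv[d,h_i],
\]
where $t_i$ has degree $2$, $v_i$ has degree $0$, and $h$ and $h_i$ have degree $-1$. Apply $[d,-]$ to the first two equations. Since $[d,d^2]=0$ and $[d,[d,h]]=[d^2,h]$, we get
\begin{equation}\label{d1}
[d,t_i]\equiv0,\qquad[t_i,h]\equiv-[d,v_i].
\end{equation}
Applying $\delta$ to the same two equations gives
\begin{equation}\label{d2}
[d,d']\equiv\sum_if_i't_i,\qquad g'\equiv[d',h]+[d,h']+\sum_if_i'v_i.
\end{equation}

Put $\xi=d'-\sum_ih_it_i$. The first congruences in \eqref{d1} and \eqref{d2} show that $[d,\xi]\equiv0$. Since $\Ext^1_R(M,M)=0$, there is $\psi$ of degree $0$ with $\xi\equiv[d,\psi]$. As $[d,h]\equiv g$ is a scalar, it follows that
\[
[\xi,h]\equiv[d,[\psi,h]].
\]
The second congruence in \eqref{d1} gives
\begin{align*}
[h_it_i,h]+f_i'v_i&=[h_i,h]t_i+h_i[t_i,h]+f_i'v_i\\
&\equiv[h_i,h]t_i-h_i[d,v_i]+[d,h_i]v_i\\
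&=[h_i,h]t_i+[d,h_iv_i].
\end{align*}
Substituting $d'=\xi+\sum_ih_it_i$ into the second congruence in \eqref{d2}, we obtain
\[
g'\equiv\sum_i[h_i,h]t_i+\Big[d,\ h'+[\psi,h]+\sum_ih_iv_i\Big].
\]
Each $[h_i,h]$ is a cycle of $\Hom_R(T,T)$, because $[d,h_i]$ and $[d,h]$ are congruent to scalars. Let $\beta_i$ and $\chi_i$ be the classes of $[h_i,h]$ and $t_i$.

(2): Write $f_i'=\sum_ja_{ij}b_{ij}$ with $a_{ij},b_{ij}\in\fa$, and choose $h_{ij}$ with $b_{ij}\equiv[d,h_{ij}]$. In the proof of (1) we may take $h_i=\sum_ja_{ij}h_{ij}$. Each $[h_{ij},h]$ is a cycle, so $\beta_i\in\fa\,\tExt^{-2}_R(M,M)=0$. Hence $\delta(g)\in\fa$ for every $g\in\fa$.
\end{proof}

\begin{thm}\label{stable}
Let $(R,\m,k)$ be a one-dimensional complete intersection, and $M$ a torsion-free $R$-module of constant rank such that $M\otimes_RM^*$ is torsion-free. Then $M$ is free in each of the following cases.
\begin{enumerate}[\rm(1)]
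\item $\m\,\sEnd_R(M)=0$.
\item $k$ has characteristic zero, $\m^s\,\sEnd_R(M)=0$ for some $s\ge1$, and $\widehat R\cong k[\![x_1,\dots,x_e]\!]/I$ with $I\subseteq(x_1,\dots,x_e)^{2s+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $R$ is complete and not regular. By Lemma \ref{rigid}, $\Ext^1_R(M,M)=0$.

(1): By Cohen's structure theorem, $R=Q/I$ with $Q=V[\![x_1,\dots,x_e]\!]$, where $V$ is a field or a complete discrete valuation ring. The ideal $I$ is generated by a regular sequence $f_1,\dots,f_c$. Let $\n$ and $(\pi)$ be the maximal ideals of $Q$ and $V$.

Since $R$ is not regular, $\m$ is not principal, so there is a nonzero $k$-linear form $\lambda$ on $\n/(\n^2+\pi Q+I)$. Lift each $\lambda(x_j)$ to $c_j\in V$, and put $\delta=\sum_jc_j\,\partial/\partial x_j$. For every $g\in\n$, the residue class of $\delta(g)$ is $\lambda(g)$. Therefore $\delta(f_i)\in\n$ for all $i$, while $\delta(g)$ is a unit for some $g\in\n$.

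Let $N$ be a nonfree indecomposable direct summand of $M$. Then $\Ext^1_R(N,N)=0$, and the ring $\sEnd_R(N)$ is local with annihilator $\n$. By Proposition \ref{diff}(1), one of the products $\beta_i\chi_i$ is a unit of this ring. So $\chi_i$ is a split monomorphism from $N$ to its second cosyzygy, in the stable category of maximal Cohen--Macaulay modules. The target also has a local stable endomorphism ring, so $\chi_i$ is an isomorphism. Taking the sum over all such $N$, we find isomorphisms
\begin{equation}\label{per}
\tExt^i_R(M,L)\cong\tExt^{i+2}_R(M,L)
\end{equation}
that are natural in the $R$-module $L$.

We finish with the Herbrand difference of \cite{bu}; see \cite{ce} for the conjecture in the case of periodic modules. The modules in \eqref{per} are killed by $\m$, so we can define
\[
\theta(L)=\ell(\tExt^0_R(M,L))-\ell(\tExt^1_R(M,L)).
\]
By \eqref{per} and the long exact sequence, $\theta$ is additive on short exact sequences. Also $\theta(R)=0$. For a parameter $z$, we get $\ell(R/zR)\,\theta(k)=\theta(R/zR)=0$. So $\theta$ vanishes on modules of finite length. Having constant rank, $M$ contains a free submodule of finite colength, and hence $\theta(M)=0$. This means that $\ell(\sEnd_R(M))=\ell(\Ext^1_R(M,M))=0$. Thus $M$ is free.

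(2): Let $Q=k[\![x_1,\dots,x_e]\!]$, with maximal ideal $\n$, and let $\fa$ be the annihilator in $Q$ of $\sEnd_R(M)$. Then $\n^s\subseteq\fa$. The partial derivatives of the elements of $I$ lie in $\n^{2s}\subseteq\fa^2$. By Proposition \ref{diff}(2), the nonzero ideal $\fa$ is stable under all partial derivatives. In characteristic zero this forces $\fa=Q$, so $M$ is free.
\end{proof}

\begin{cor}\label{trace}
Let $(R,\m)$ be a singular one-dimensional complete intersection, and $I$ an ideal containing a non-zerodivisor. If the evaluation map $I\otimes_RI^*\to R$ has image $\m$, then $I\otimes_RI^*$ has nonzero torsion.
\end{cor}

\begin{proof}
Identify $I^*$ with $R:I$ and $\End_R(I)$ with $I:I$, inside the total quotient ring. The endomorphisms that factor through a free module then form the ideal $I(R:I)=\m$. So $I$ is not free, and $\m\,\sEnd_R(I)=0$. Apply Theorem \ref{stable}(1).
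\end{proof}

\begin{rem}
The Gorenstein domain of \cite[Section 3]{cgi} has an ideal $I$ for which evaluation is an isomorphism $I\otimes_RI^*\to\m$. Hence Theorem \ref{stable}(1) and Corollary \ref{trace} do not extend to Gorenstein rings.
\end{rem}

\section{Examples}

We begin with domains of every codimension to which Theorem \ref{main} applies.

\begin{ex}
Fix integers $a_1,\dots,a_c\ge2$ and a field $k_0$. For each $i$, let $g_i$ be the form of degree $a_i-1$ in $z,x_1,\dots,x_c$ whose coefficients are independent indeterminates. Let $k$ be the field generated over $k_0$ by all these coefficients, and put
\[
S=k[z,x_1,\dots,x_c]/(x_1^{a_1}-zg_1,\dots,x_c^{a_c}-zg_c).
\]
The ring $S/zS$ is a monomial complete intersection. So $S$ is a one-dimensional graded complete intersection, and $z$ is a non-zerodivisor on it. After $z$ is inverted, the $i$-th equation can be solved for the coefficient of $z^{a_i-1}$ in $g_i$. Hence $S_z$ is a localization of a polynomial ring over $k_0$, and $S$ is a domain. Its local ring at the origin has codimension $c$ and multiplicity $a_1\cdots a_c$, and satisfies (HW).
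\end{ex}

Constant rank cannot be omitted from Theorem \ref{main} or Theorem \ref{stable}(1).

\begin{ex}
Let $R=k[\![x,y]\!]/(xy)$ and $M=R/(x)$. Then $R/(x-y)$ is a monomial complete intersection, and $\sEnd_R(M)=k$. The module $M$ is not free, although $M\otimes_RM^*\cong M$ is torsion-free.
\end{ex}

Equality in Corollary \ref{tensor} does not by itself imply that one of the modules is free, or even that the two are Tor-independent. This is why the proofs in Section 4 need Theorem \ref{ineq}(2).

\begin{ex}
Let $A=k[x,y]/(x^2,y^2)$, where $k$ has characteristic different from $2$. Put $X=A/(x+y)$ and $N=A/(x-y)$. Then $\ell(X)\,\ell(N)=4=\ell(A)\,\ell(X\otimes_AN)$. However, $(x+y)(x-y)=0$ in $A$, and so
\[
\Tor_1^A(X,N)\cong(x+y)\cap(x-y)=(xy)\ne0.
\]
\end{ex}

If Corollary \ref{cent} held for all Artinian complete intersections, the proof of Theorem \ref{main} would give (HW) for all one-dimensional ones. Our last example shows that both the inequality and the description of the equality case can fail.

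\begin{ex}\label{fail}
Let $k$ be an infinite field and
\[
A=k[s,t,u,v]/(sv-tu,\ s^3,\ v^3,\ t^3-u^3).
\]
This is an Artinian complete intersection of length $54$. For a nonzero $\lambda\in k$, the module
\[
X_\lambda=A/(u-\lambda s,\ v-\lambda t)\cong k[s,t]/(s^3,t^3)
\]
has length $9$. If $\lambda\ne\mu$, then $\Hom_A(X_\lambda,X_\mu)$ is the annihilator of $(s,t)$ in $X_\mu$, which has length $1$. Let $X$ be the direct sum of the $X_\lambda$ for $r$ distinct values of $\lambda$. Then
\[
\ell(A)\,\ell(\End_A(X))-\ell(X)^2=54\,r(r+8)-81\,r^2=27\,r(16-r).
\]
This number is negative for $r>16$. It is zero for $r=16$, although $X$ is not free.
\end{ex}

\end{document}
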